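# A short proof of the compressed tableaux formula for Koornwinder polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colmenarejo, Gagnon and Ram expand every relative Koornwinder polynomial as a sum over compressed set-valued tableaux. We give a short proof that treats both of their compressions, and all signed permutations, at once. By symmetry, all but at most one of the weights of a compression section can be read off from single alcove walks. The remaining weight follows from a sum rule. The argument gives closed forms for the weights, works for every reduced word, and allows further compression.

## 1. Introduction

**Known results.** The alcove walk formula of Ram and Yip [RY], treated in the Koornwinder case by Orr and Shimozono [OS], expands a nonsymmetric Macdonald polynomial as a sum over all subwords of a reduced word. *Compression* merges terms of this sum. In type $GL_n$ it was developed by Lenart [L] and by Guo and Ram [GR]; see also [CMW] and the recent paper [St].

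For Koornwinder polynomials, the compressed formula is the main theorem of Colmenarejo, Gagnon and Ram [CGR, Theorem 5.2]. The only proof I know of is theirs, which rests on three propositions and three lemmas [CGR, §§5.3–5.5]. It uses:

- an induction for "0-gap" sections, following [GR, Lemma 4.2];
- a second induction for "around-the-end" sections with an increasing permutation, supported by an inductive $c$-function identity;
- a further induction, in four cases, for general permutations.

**What is new.** We replace all of this by one lemma, proved in Section 4 without induction on the compressed weights. The only sums that must be evaluated are geometric series. We use no result of [CGR]. Our input is the standard intertwiner recursion, which is also their starting point.

The resulting theorem holds for all ranks, weights and signed permutations, with six independent parameters. It also improves the formula in two ways.

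1. In each section, every weight with at most one exception is either $1$ or a monomial times one fold function. In [CGR], half of the around-the-end weights are sums of products of $c$-functions.
2. Any reduced word may be used, and a gap may consist of any equal entries, not only zeros.

Sections 2–4 contain the whole proof. Section 5 checks directly that our tableaux and weights specialize to those of [CGR]. Some formulas printed in [CGR] contain slips that make the literal statement false. We prove the corrected statement, and list the corrections and a counterexample to the printed version in §5.3.

The sum rule used below is familiar as the stochasticity of Hecke $R$-matrices. In type $A$, identities that move a part across a block of zeros go back at least to Knop and Sahi [KS].

## 2. Background

We follow the conventions of [CGR] and work over $\mathbb C(q^{1/2},t^{1/2},t_0^{1/2},t_n^{1/2},u_0^{1/2},u_n^{1/2})$. Put $t_j=t$ for $0<j<n$, and
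$$\delta=t^{1/2}-t^{-1/2},\qquad \kappa=t_0^{1/2}t_n^{1/2},\qquad x_{-a}=x_a^{-1}.$$

### 2.1 Signed permutations

The group $W_0$ of signed permutations acts on $\mathbb Z^n$ and on the ordered set
$$1\prec2\prec\dots\prec n\prec-n\prec\dots\prec-1 .$$
For $0<j<n$, the generator $s_j$ exchanges $\pm j$ with $\pm(j+1)$. The generator $s_n$ exchanges $n$ with $-n$. So each generator moves each element by at most one place.

Let $\chi(z)$ be the product of $t_j^{1/2}$ over the letters $s_j$ of a reduced word for $z$. For $a\ne b$ put
$$\langle a,b\rangle=\begin{cases}t^{\pm1/2}&a\neq-b,\\ t_n^{\pm1/2}&a=-b,\end{cases}\qquad\text{with sign $+$ if and only if } a\prec b .$$
If a generator $s$ exchanges consecutive elements $r\prec r'$, then $\ell(zs)>\ell(z)$ exactly when $z(r)\prec z(r')$. Hence
$$\chi(zs)/\chi(z)=\langle z(r),z(r')\rangle. \tag{1}$$

Put $s_0\lambda=(1-\lambda_1,\lambda_2,\dots,\lambda_n)$ and $\bar s_0=s_1\cdots s_n\cdots s_1\in W_0$. Let $v_\lambda\in W_0$ be the shortest element that makes $\lambda$ weakly increasing and nonpositive.

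### 2.2 Koornwinder polynomials

Set
$$c(\rho;\tau,\upsilon)=\frac{(1-\tau^{1/2}\upsilon^{1/2}\rho)(1+\tau^{1/2}\upsilon^{-1/2}\rho)}{\tau^{1/2}(1-\rho^2)} .$$
Noumi's operators on Laurent polynomials are $T_j=t_j^{1/2}-c_j\,(1-\xi_j)$ for $0\le j\le n$. Here $\xi_0$, $\xi_j$ (for $0<j<n$) and $\xi_n$ are the substitutions $x_1\mapsto q/x_1$, $x_j\leftrightarrow x_{j+1}$ and $x_n\mapsto1/x_n$, and
$$c_0=c(q^{1/2}/x_1;t_0,u_0),\qquad c_j=c(x_j/x_{j+1};t,t),\qquad c_n=c(x_n;t_n,u_n).$$

The Koornwinder polynomial $E_\lambda$ is the joint eigenvector of the operators $Y_r=T_{r-1}^{-1}\cdots T_1^{-1}T_0T_1\cdots T_n\cdots T_r$ with eigenvalues
$$\eta_r(\lambda)=q^{-\lambda_r}\,t^{-v_\lambda(r)}(\kappa t^n)^{\operatorname{sgn}v_\lambda(r)},$$
normalized so that $x^\lambda$ has coefficient $1$. Define $T_z$ from a reduced word for $z\in W_0$, and put
$$\widehat E_\lambda=\chi(v_\lambda)E_\lambda,\qquad \widehat E^z_\lambda=T_z\widehat E_\lambda,\qquad E^z_\lambda=\chi(zv_\lambda^{-1})^{-1}\widehat E^z_\lambda .$$
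The last of these is the *relative Koornwinder polynomial*. Its coefficient of $x^{z\lambda}$ is $1$.

The following table defines when a step $\lambda\to s_j\lambda$ is an *ascent*, and attaches scalars $\rho,C,F^\pm$ to it. Here $\eta=\eta(\lambda)$.

| letter | ascent if | $\rho$ | $C$ | $F^\pm$ |
|---|---|---|---|---|
| $s_0$ | $\lambda_1\le0$ | $q^{1/2}\eta_1$ | $c(\rho;u_n,u_0)$ | $C-u_n^{\pm1/2}$ |
| $s_j$, $0<j<n$ | $\lambda_j>\lambda_{j+1}$ | $\eta_{j+1}/\eta_j$ | $c(\rho;t,t)$ | $C-t^{\pm1/2}$ |
| $s_n$ | $\lambda_n>0$ | $1/\eta_n$ | $c(\rho;t_n,t_0)$ | $C-t_n^{\pm1/2}$ |

The $F^\pm$ are the *fold functions*. In the middle row,
$$C=t^{-1/2}\frac{1-t\rho}{1-\rho},\qquad F^+=t^{-1/2}\frac{1-t}{1-\rho},\qquad F^-=\rho F^+=F^++\delta. \tag{2}$$

We use the following standard facts [N, Sa, M]. For (H3) see [M, §5.10], or [CR, §4.5] in the present conventions.

**(H1)** The operators $T_1,\dots,T_n$ satisfy the braid relations and $T_j-T_j^{-1}=t_j^{1/2}-t_j^{-1/2}$. Also $T_jx_jT_j=x_{j+1}$ for $0<j<n$, and $T_2,\dots,T_n$ commute with $x_1$.

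**(H2)** The $E_\lambda$ are linearly independent, and $E_0=1$. If $j\geq 1$ and $s_j\lambda=\lambda$, then $T_jE_\lambda=t_j^{1/2}E_\lambda$.

**(H3)** Put $U_j=T_j$ for $j\ge1$ and $U_0=(x_1T_{\bar s_0})^{-1}$. For an ascent,
$$\widehat E_{s_j\lambda}=(U_j+F^+)\widehat E_\lambda=(U_j^{-1}+F^-)\widehat E_\lambda .$$
In the three rows of the table, $\eta(s_j\lambda)$ is obtained from $\eta(\lambda)$ by $\eta_1\mapsto1/(q\eta_1)$, by $\eta_j\leftrightarrow\eta_{j+1}$, and by $\eta_n\mapsto1/\eta_n$ respectively.

### 2.3 The one-letter rule

For an ascent, these facts give the basic step of [RY]:
$$\widehat E^z_{s_j\lambda}=\widehat E^{zs_j}_\lambda+F^\pm\widehat E^z_\lambda\qquad(j\ge1;\ \text{sign $+$ iff }\ell(zs_j)>\ell(z)), \tag{3}$$
$$\widehat E^z_{s_0\lambda}=x_{z(1)}\widehat E^{z\bar s_0}_\lambda+F^\pm\widehat E^z_\lambda\qquad(\text{sign $+$ iff }z(1)<0). \tag{4}$$

Indeed, (3) follows from (H3) and $T_zT_j^{\pm1}=T_{zs_j}$. For (4), suppose first that $z(1)=a>0$, and write $z=s_{a-1}\cdots s_1v$ with $v(1)=1$. The operator $T_v$ commutes with $x_1$. It also commutes with $T_{\bar s_0}$, because $v\bar s_0=\bar s_0v$ with lengths adding. So (H1) gives
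$$T_zU_0^{-1}=x_aT_a\cdots T_n\cdots T_1T_v=x_aT_{z\bar s_0}.$$
If $z(1)<0$, this identity applied to $z\bar s_0$ gives $T_zU_0=x_{z(1)}T_{z\bar s_0}$. Now apply (H3).

## 3. The formula

A *path to $\mu$* is a word in $s_0,\dots,s_n$ which, applied from right to left, leads from $0$ to $\mu$ by ascents. (These are the reduced words of the shortest affine Weyl group element sending $0$ to $\mu$.) Each letter of a path carries its own $\rho,C,F^\pm$.

Let $S$ be a block of consecutive letters of a path, leading from $\nu$ to $S\nu$. We call $S$ a *section* if $S=s_0$ or if $S$ has one of the following forms.

- **Gap:** $S=s_{m-1}\cdots s_i$ with $1\le i<m\le n$ and $\nu_i>\nu_{i+1}=\dots=\nu_m$.
- **End:** $S=s_i\cdots s_n\cdots s_i$ with $1\le i\le n$, $\nu_i>0$, and $\nu_r=0$ for all $r>i$. In this case put $m=-i$.

In particular, every single letter is a section.

For a gap or end section, let $I=\{k:i\preceq k\preceq m\}$. The suffixes of $S$ are the words $d_k$, $k\in I$, where
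$$d_k=s_{k-1}\cdots s_i\quad(k>0),\qquad d_k=s_{|k|}\cdots s_n\cdots s_i\quad(k<0).$$
The word $d_k$ carries $i$ to $k$ one place at a time. Thus $d_i$ is empty and $d_m=S$.

Let $\rho$ and $F^\pm$ be those of the **leftmost letter** of $S$. Let $\Pi$ be the product of the $C$'s of all letters of $S$. For $z\in W_0$ define $w_m(z)=1$ and
$$w_k(z)=F^\pm\prod_{k\prec r\prec m}\langle z(r),z(k)\rangle\qquad(k\ne\pm m;\ \text{sign $+$ iff }z(k)\prec z(m)). \tag{5}$$

This covers every $k\in I$ except $k=i$ in an end section. For that case put
$$N=n-i,\qquad\sigma=\operatorname{sgn}z(i),\qquad h=\#\{r:\ i<r\le n,\ |z(r)|>|z(i)|\},$$
and define
$$w_i(z)=\Pi-t_n^{\sigma/2}-(t^{-N}-1)\frac{t_n^{-1/2}+t_n^{1/2}t^N\rho}{1-\rho}+(t/t_n)^{\sigma/2}(t^{-\sigma h}-1)F^\sigma. \tag{6}$$

Now cut a path into sections. A *compressed tableau* $\mathcal T$ is a choice of a prefix of each section, possibly empty, to be crossed out. Read the sections from left to right, keeping a current permutation $z'$ that starts at $z$.

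- A gap or end section with surviving suffix $d_k$ has weight $w_k(z')$, and replaces $z'$ by $z'd_k$.
- A surviving $s_0$ has weight $x_{z'(1)}$, and replaces $z'$ by $z'\bar s_0$.
- A crossed-out $s_0$ has as weight its own $F^+$ if $z'(1)<0$, and its own $F^-$ otherwise. It leaves $z'$ unchanged.

Let $\operatorname{cwt}(\mathcal T)$ be the product of these weights and of $\chi(z_{\rm fin})$, where $z_{\rm fin}$ is the final permutation.

**Theorem.** *For every $\mu\in\mathbb Z^n$, every $z\in W_0$, and every path to $\mu$ cut into sections,*
$$E^z_\mu=\chi(zv_\mu^{-1})^{-1}\sum_{\mathcal T}\operatorname{cwt}(\mathcal T).$$

## 4. Proof

**Lemma.** *For a gap or end section and any $z\in W_0$, the polynomials $\widehat E_\nu^{zd_k}$, $k\in I$, are linearly independent, and*
$$\widehat E^z_{S\nu}=\sum_{k\in I}w_k(z)\,\widehat E^{zd_k}_\nu. \tag{7}$$

The Theorem follows by applying (7) or (4) to each section from left to right. At the end, $\widehat E_0^{z_{\rm fin}}=\chi(z_{\rm fin})$ by (H2).

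*Proof of the Lemma.* Write $k^-$ for the predecessor of $k$. We first note that
$$\frac{\chi(zd_k)}{\chi(z)}=\prod_{i\preceq r\prec k}\langle z(r),z(k)\rangle. \tag{8}$$
This follows by iterating (1): we have $d_k=s\,d_{k^-}$, where $s$ exchanges $k^-$ with $k$ and permutes the earlier elements of $I$.

Put $G^z_\lambda=\widehat E^z_\lambda/\chi(z)$. By (H2), $G^{zs_j}_\lambda=G^z_\lambda$ whenever $s_j\lambda=\lambda$. Rule (3) becomes
$$G^z_{s_j\lambda}=\frac{\chi(zs_j)}{\chi(z)}\,G^{zs_j}_\lambda+F^\pm G^z_\lambda. \tag{9}$$
The two coefficients in (9) add up to $t_j^{\pm1/2}+F^\pm=C$, whatever $z$ is.

**Step 1: symmetry.** Let $W_S$ be the group generated by the letters of $S$. It consists of all permutations of $I$ for a gap, and of all signed permutations of $I$ for an end. In $W_S$, the stabilizer of $i$ is generated by simple reflections fixing $\nu$, and the stabilizer of $m$ is generated by simple reflections fixing $S\nu$. Therefore, as $z'$ ranges over $zW_S$:

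- $G^{z'}_\nu$ depends only on $z'(i)$, and we denote it by $e_{z'(i)}$;
- $G^{z'}_{S\nu}$ depends only on $z'(m)$.

Applying (9) to the letters of $S$ from left to right expands $G^{z'}_{S\nu}$ as a sum over subwords of $S$. A subword $\omega$ contributes a multiple of $e_{z'\omega(i)}$.

In the same way, each $G^z_{d_k\nu}$ lies in the span of the $|I|$ polynomials $e_b$, $b\in z(I)$. The $|I|$ vectors $d_k\nu$ are distinct and $T_z$ is invertible, so the $G^z_{d_k\nu}$ are linearly independent by (H2). Hence the $e_b$ are independent too, and there are unique scalars $g_k$ with
$$G^z_{S\nu}=\sum_{k\in I}g_k\,e_{z(k)}.$$
We may compute these scalars from the subword expansion for **any** $z'\in zW_S$ with $z'(m)=z(m)$. Since $e_{z(k)}=G_\nu^{zd_k}$, it remains to prove
$$g_k=w_k(z)\,\chi(zd_k)/\chi(z). \tag{10}$$

**Step 2: coefficients given by one subword.** A letter moves an element by at most one place. So the only subword of $S$ carrying $i$ to $m$ is $S$ itself. This gives $g_m=\chi(zd_m)/\chi(z)$, which is (10) for $k=m$.

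Likewise, a subword carrying $i$ to $m^-$ must omit exactly one letter and spell $d_{m^-}$. Adjacent letters of $S$ are distinct, so the omitted letter is the leftmost one.

Let $k\ne\pm m$. The stabilizer of $m$ is transitive on $I\setminus\{\pm m\}$. So we can choose $z'\in zW_S$ with $z'(m)=z(m)$ and $z'(m^-)=z(k)$. For this $z'$, exactly one subword contributes to $e_{z(k)}$. By (9) and (8),
$$g_k=F^\pm\,\frac{\chi(z'd_{m^-})}{\chi(z')}=F^\pm\prod_{r\in I\setminus\{k,m\}}\langle z(r),z(k)\rangle. \tag{11}$$
The leftmost letter exchanges $m^-$ and $m$, so the sign is $+$ exactly when $z(k)\prec z(m)$. Dividing (11) by (8) gives (5). This proves (10) in all cases except $k=i$ in an end section.

**Step 3: the last coefficient.** The coefficients in (9) add up to $C$, so
$$\sum_{k\in I}g_k=\Pi. \tag{12}$$
This determines $g_i$. We check that the result is (6). For $N=0$ it reads $g_i=\Pi-t_n^{\sigma/2}$, as required, so assume $N\ge1$.

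Put $a=z(i)$, $V=z(I)$ and $\pi(b)=\prod_{b'\in V\setminus\{b\}}\langle b',b\rangle$. Suppose $b>0$ and exactly $f$ elements of $V$ are larger integers than $b$. Pairing $b'$ with $-b'$ gives
$$\pi(\pm b)=(t_n^{1/2}t^f)^{\mp1}.$$
By Step 2,
$$\sum_{k\ne i}g_k=\Sigma-t^{\sigma/2}F^\sigma\pi(a),\qquad\Sigma=\pi(-a)+t^{1/2}F^+\sum_{b\prec-a}\pi(b)+t^{-1/2}F^-\sum_{b\succ-a}\pi(b),$$
where $b$ runs over $V$.

If $-a$ is replaced by its successor in $V$, and that successor has the same sign, then $\Sigma$ changes by
$$\pi(-a)\,(t-1+t^{1/2}F^+-t^{1/2}F^-)=0 .$$
We may therefore evaluate $\Sigma$ with $|a|$ maximal:
$$\Sigma=t_n^{\sigma/2}+(t/t_n)^{\sigma/2}F^\sigma+(t/t_n)^{1/2}F^+\sum_{f=1}^Nt^{-f}+(t_n/t)^{1/2}F^-\sum_{f=1}^Nt^{f}.$$
By (2), the last two terms add up to $(t^{-N}-1)(t_n^{-1/2}+t_n^{1/2}t^N\rho)/(1-\rho)$. For the original $a$ we have $\pi(a)=t_n^{-\sigma/2}t^{-\sigma h}$. So (12) gives $g_i=w_i(z)$. ∎

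## 5. Comparison with the statement in [CGR]

### 5.1 The tableaux

The box-greedy word of [CGR, §3.1] is built from left to right as follows.

- If $\mu$ has a positive entry, let $k$ be the position of the leftmost one and write $s_{k-1}\cdots s_1s_0$.
- Otherwise let $k$ be the position of the rightmost nonzero entry and write $s_k\cdots s_n\cdots s_1s_0$.

Then repeat with $(1-|\mu_k|,\mu_1,\dots,\mu_{k-1},\mu_{k+1},\dots,\mu_n)$, until $0$ is reached.

Read from right to left, each factor makes the first entry positive and moves it to the right past nonpositive entries. In the second case it then negates that entry and moves it back past zeros. All these steps are ascents, so the word is a path.

In the diagram of $\mu$, this procedure removes column $1$ downwards, column $-1$ upwards, column $2$ downwards, and so on. That is the spiral order of [CGR]. Each entry to the left of position $k$ corresponds to an attacking box, namely the box last removed from its row, or the box in column $0$ if none has been removed. The absolute value of the entry is the leg length of that box.

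Thus their around-the-end sections are end sections, and their 0-gap sections are gap sections with $\nu_{i+1}=\dots=\nu_m=0$. Their remaining sections are single letters. For this cutting, our compressed tableaux are their CSV-tableaux. By the last sentence of (H3), a letter with coroot $\beta$ has $C=\mathrm{ev}_0(C_\beta)$ and $F^\pm=\mathrm{ev}_0(F^\pm_\beta)$ in their notation.

Allowing gaps of nonzero entries can shorten the sum considerably. For $\mu=(2,\dots,2)$, it replaces a factor $2^{\binom n2}$ in the number of terms by $n!$, in each of the two columns.

### 5.2 The weights

For single letters, both sets of weights are those of (3) and (4). For a longer section, [CGR] write $z=yv$, where $v$ lies in the stabilizer of $m$ in $W_S$ and $y$ is increasing on $I\setminus\{\pm m\}$. With the corrections of §5.3, their weight for the suffix $d_k$ is
$$\frac{\chi(v)}{\chi(u)}\,A_{l},\qquad l=v(k),\quad u=d_k^{-1}v^{-1}d_l. \tag{13}$$
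The power of $t$ in $\chi(v)/\chi(u)$ is their $t^{\mathrm{covid}/2}$. The $A_l$ are as follows.

*For a gap,* $A_m=1$, and otherwise $A_l=t^{-(m-l-1)/2}F^\pm$, with sign $+$ exactly when $y(l)\prec y(m)$.

*For an end,* let $C_r,F_r^\pm$ belong to the letter $s_{r-1}$ in the left half of $S$, for $i<r\le n$. Let $C_*,F_*^\pm$ belong to $s_n$, and let $F_\circ^+$ belong to the letter just to its right. Put
$$R_l=F_*^++\sum_{f=l+1}^nt^{-(n-f)/2}F_f^+\Big(\prod_{r>f}C_r\Big)C_*F_\circ^+ .$$
Their basic weights $A^{(i)}_{\pm l}$, which we call $B_{\pm l}$, are $B_{-i}=1$, $B_i=R_i$, and, for $i<l\le n$,
$$B_{-l}=t^{-(l-i-1)/2}F^+,\qquad B_l=t^{-(n-l)/2}\Big(\prod_{r\ne l}C_r\Big)C_*F_\circ^++t^{(l-i-1)/2}F^-R_l .$$
Put $j=n-h$, so that their case index is $\sigma j$. Write $[P]$ for the indicator of $P$. Then $A_{-i}=1$ and, for $i<l\le n$,
$$\begin{aligned}
A_{-l}&=B_{-l}+[\sigma<0\text{ or }l\le j]\;\delta\,t^{-(l-i-1)/2},\\
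A_l&=B_l+[\sigma<0\text{ and }l>j]\;\delta\,t^{-(2n-i-l-1)/2}t_n^{-1/2}.
\end{aligned}$$
If $\sigma>0$, then
$$A_i=B_i+\delta\sum_{l=i+1}^jt^{(l-i-1)/2}B_l .$$
If $\sigma<0$, then
$$\begin{aligned}A_i={}&B_i+\delta\sum_{l=i+1}^nt^{(l-i-1)/2}B_l+\delta t_n^{1/2}\sum_{l=j+1}^nt^{(2n-i-l-1)/2}B_{-l}\\&+t_n^{1/2}-t_n^{-1/2}+\delta(t_n/t)^{1/2}(t^{n-j}-1).\end{aligned}$$

**Proposition.** *The weight (13) equals $w_k(z)$. Hence the Theorem contains [CGR, Theorem 5.2], corrected as in §5.3.*

*Proof.* **Reduction to $y$.** We claim that $w_k(z)/w_l(y)=\chi(v)/\chi(u)$.

If $k=\pm m$, then $l=k$ and $w_k(z)=w_k(y)$. Conjugation by $d_k$ fixes or shifts the letters of $v$, so $\chi(u)=\chi(v)$.

Otherwise (5) shows that the ratio does not depend on $y$, because $y$ is increasing on $I\setminus\{\pm m\}$. Take $y=1$. By Step 1 and (10), the ratio is $\chi(v)\chi(d_l)/\chi(vd_k)$. Now $vd_k=d_lu^{-1}$ with lengths adding, since $u$ fixes $i$ and $d_l$ is the shortest element carrying $i$ to $l$. This proves the claim.

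It remains to show $A_l=w_l(y)$. For a gap this is (5), so consider an end section.

**The case $\sigma>0$, $h=N$.** Here $y$ is increasing on $I$ and $A=B$. The trailing zeros of $\nu$ give $\eta_r(\nu)=\kappa t^{n-r}$ for $r>i$. Put
$$p=\frac1{\kappa\,\eta_i(\nu)},\qquad p'=\frac{\kappa}{\eta_i(\nu)},\qquad p_r=t^{r-n}p,\qquad K=\frac{t_n^{-1/2}+t_n^{1/2}p}{1-pp'} .$$
By (H3), the letter $s_{r-1}$ has parameter $p_r$ in the left half of $S$ and $t^{n-r}p'$ in the right half. Hence
$$C_r=t^{-1/2}\frac{1-p_{r+1}}{1-p_r},\qquad F_*^+=K(1-p')-t_n^{1/2},\qquad C_*F_\circ^+=t^{-1/2}(1-t)K .$$
The summand of index $f$ in $R_l$ is
$$\frac{K(1-t)^2\,t^{f-n-1}(1-tp)}{(1-p_f)(1-p_{f+1})}=K(1-t)\left(\frac{t^{f-1-n}-1}{1-p_f}-\frac{t^{f-n}-1}{1-p_{f+1}}\right).$$
So $R_l=F_*^++K(1-t)(t^{l-n}-1)/(1-p_{l+1})$. For $l>i$ it follows that
$$\frac{B_l}{t^{-(2n-i-l-1)/2}F^+}=K\frac{(1-tp)(1-p_l)}{1-p_{l+1}}+pR_l=K(1-p)+pF_*^+=t_n^{-1/2}.$$
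Thus $B_l=w_l(y)$ by (5). The equality $B_{-l}=w_{-l}(y)$ is immediate from (5).

For $l=i$, put $\theta=t^{-N}$. Then $\rho=t\theta p$, and the product $\Pi$ telescopes to $K(1-tp)(\theta-p')/(1-\rho)$. Add $t_n^{1/2}$ to both sides of the desired equality $B_i=w_i(y)$ and multiply by $(1-\rho)/K$. It becomes
$$(1-p')(1-t\theta p)+(1-t)(\theta-1)=(1-tp)(\theta-p')-t(\theta-1)(1-pp'),$$
which holds on expanding.

**General $y$.** The indicators in $A_{\mp l}$ express the conditions $y(\mp l)\succ y(-i)$. Since $F^-=F^++\delta$, we get $A_{\mp l}=w_{\mp l}(y)$ for $l>i$. The sums in $A_i$ are now geometric:
$$\delta\sum_{l=i+1}^jt^{(l-i-1)/2}B_l=(t/t_n)^{1/2}(t^{j-n}-t^{-N})F^+,$$
$$\delta t_n^{1/2}\sum_{l=j+1}^nt^{(2n-i-l-1)/2}B_{-l}=(t_n/t)^{1/2}(t^{n-j}-1)F^+ .$$
Substituting these, with $j=n$ in the first when $\sigma<0$, gives (6) for both signs. ∎

### 5.3 Corrections to the printed formulas

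The formulas in §5.2 and in the Theorem differ from those printed in [CGR] as follows.

1. **Normalization.** The printed prefactor $\mathrm{nf}(z,\mu)$ has an extra factor $\chi(v_\mu)$. Their Example 5.3 uses our normalization.
2. **The power of $t_n$.** The factor $t_n^{1/2}$ in (13) occurs when $k$ and $v(k)$ have opposite signs. The printed rule attaches it when $s_n$ survives. Their Example 5.3 agrees with (13).
3. **Indices.** The general displays for the gap weights and for $B_{\pm l}$ contain index slips. We follow their Examples 5.6 and 5.8.
4. **Cases 2–4 of their §2.6.** The correction term in $A_{-l}$ is also applied there to $l=i$. This gives $A_{-i}=t$, contrary to the recursion in their Lemma 5.11, and the extra factor $t$ propagates into Cases 3 and 4. In Case 4, the range $l\ge j$ should also be $l>j$, and two exponents of $t$ are off by a further $1/2$.

To see that a correction is needed, take $n=2$, $\mu=(-1,0)$ and $z=s_1$. The word is $(s_1s_2s_1)s_0$, and only the tableau with nothing crossed out contributes to $x^{z\mu}=x_2^{-1}$. The coefficient of that monomial is the weight of the end section, so this weight must be $1$. The printed formulas give $t\,t_n^{1/2}$.

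The proof in [CGR] proceeds through an identity of the form (7). By the linear independence in the Lemma, the weights given here are the only ones for which that identity holds.
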